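\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\lc}{\underline{c}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Saturated subvarieties and Peyre's constant]{Saturated subvarieties and the failure of Peyre's constant for almost all heights}
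\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Browning and Loughran showed that a saturated subvariety of a Fano variety makes Peyre's formula fail for a specially constructed height. We show that it fails for almost every height. If the saturated subvarieties are dense, then for almost every height it fails on all open subsets at once. For any prescribed height, we show that a homogeneous saturated subvariety makes it fail over all fields of large root discriminant, and that it fails for $100\%$ of the hypersurfaces containing a given saturated linear space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth Fano variety over a number field $k$, with Picard rank $\rho=\rho(X)$. By a \emph{height} on $X$ we mean the height function attached to an adelic metric on $\omega_X^{-1}$. For a height $H$ and a set $\Omega\subset X(k)$, put
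$$
N(\Omega,H,B)=\#\{x\in\Omega:H(x)\leq B\},\qquad
\lc(\Omega,H)=\liminf_{B\to\infty}\frac{N(\Omega,H,B)}{B(\log B)^{\rho-1}}.
$$
We write $U$ for $U(k)$ when $U\subset X$ is locally closed. The conjecture of Manin \cite{FMT89} and Peyre \cite{Pey95} asks for the formula
\begin{equation}\label{eq:P}
N(\Omega,H,B)=\big(c_H+o(1)\big)B(\log B)^{\rho-1},
\end{equation}
where $c_H$ is Peyre's constant. Originally $\Omega$ was to be a dense open subset. It is now taken to be the complement of a thin set (see \cite{LST22}), and in this form the conjecture is open for smooth Fano varieties (see \cite{LT26}).

Browning and Loughran \cite{BL17} call a proper irreducible closed subvariety $Y\subset X$ \emph{saturated} if $0<\lc(Y^\circ,H)<\infty$ for all dense open $Y^\circ\subset Y$. Their main theorem \cite[Thm.~1.2]{BL17} says that if an open set $U$ meets a saturated subvariety, then for each $A\geq0$ there is a height $H_A$ with
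\begin{equation}\label{eq:BL}
\lc(U,H_A)>(1+A)c_{H_A}.
\end{equation}
The height $H_A$ is obtained by letting a metric degenerate, and it depends on $U$. This leaves two possibilities open. Formula \eqref{eq:P} might hold on $U$ for all heights that are not too degenerate. Also, even when the saturated subvarieties are dense, each height might have its own open set on which \eqref{eq:P} holds. We shall exclude both.

For particular varieties more was known. When a subvariety contributes a higher power of $\log B$, as in the examples of Batyrev and Tschinkel \cite{BT96} and Gao \cite{Gao26}, the formula fails for every height. When the orders of magnitude agree, Le Rudulier \cite{LeR19} and Browning and Heath-Brown \cite{BHB20} have settled examples over $\QQ$ by counting the points outside a thin set. For cubic threefolds there is numerical evidence \cite{EJ06}. Our results require no information about the points outside the thin set.

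Recall that a subset of $X(k)$ is thin of \emph{type I} if it is not Zariski dense. It is thin of \emph{type II} if it lies in $\pi(T(k))$ for a dominant generically finite morphism $\pi:T\to X$ of degree at least $2$, with $T$ integral. A \emph{thin set} is a finite union of such sets. We give the set of heights the topology of the distance $\sup_{X(k)}|\log(H/H')|$. We also single out a classical finite-dimensional family of heights.

\begin{definition}\label{def:euclid}
Fix an embedding $X\subset\PP^n$ with $\OO_X(b)\cong\omega_X^{-a}$ for some integers $a,b>0$, an archimedean place $w$, and the metrics at all places other than $w$. A positive definite quadratic form $Q$ on $k_w^{n+1}$ (Hermitian if $w$ is complex) defines a $w$-adic metric on $\OO(1)$, and hence on $\omega_X^{-1}$. We call the resulting heights $H_Q$ \emph{Euclidean}.
\end{definition}

\begin{theorem}\label{thm:heights}
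Let $X$ be a smooth Fano variety over $k$. Suppose that $\Omega\subset X(k)$ contains a thin set $Z$ of type I or II with $\lc(Z,H)>0$ for some height $H$.
\begin{enumerate}
\item For each $A\geq0$ there is a height $H_A$ with $\lc(\Omega,H_A)>(1+A)c_{H_A}$.
\item There is a non-zero finite signed measure $\lambda$ on $X(\Ad_k)$ such that every height $H/f$ satisfying \eqref{eq:P} obeys the linear equation $\int f\dd\lambda=0$. Formula \eqref{eq:P} fails for an open dense set of heights.
\item If $Z$ is of type I, then the forms $Q$ for which $H_Q$ satisfies \eqref{eq:P} lie in the zero set of a non-zero real analytic function. In particular they have Lebesgue measure zero.
\end{enumerate}
\end{theorem}

Part (1), with $\Omega=U(k)$ and $Z=(U\cap Y)(k)$, is \eqref{eq:BL}. Its extension to type II combines the idea of \cite{BL17} with the sieving argument of \cite[Thm.~1.2]{BL19}. The new content lies in parts (2) and (3), which sharpen Peyre's observation \cite[\S3]{Pey95} that \eqref{eq:P} for all heights amounts to equidistribution. They allow us to interchange the quantifiers in the failure of \eqref{eq:P} given by \cite[Cor.~1.3]{BL17}.

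\begin{corollary}\label{cor:dense}
Suppose that the saturated subvarieties of $X$ have Zariski dense union.
\begin{enumerate}
\item For almost every Euclidean height, \eqref{eq:P} fails on every non-empty open subset of $X$.
\item For every height, \eqref{eq:P} fails on every sufficiently small non-empty open subset of $X$.
\end{enumerate}
\end{corollary}

We next fix the height and ask for the inequality \eqref{eq:BL} itself. Choose sections $s_0,\dots,s_m$ of some $\omega_X^{-a}$ which embed $X$. Over each finite extension $K/k$ they define a \emph{standard} metric, whose height $H^{\mathrm{st}}$ is the $a$th root of the Weil height of $(s_0:\dots:s_m)$ relative to $K$. Any height on $X_K$ has the form $H=H^{\mathrm{st}}/f$, where the function $f$ on $X(\Ad_K)$ is the ratio of the two metrics. We put $D(H)=\sup f/\inf f$.

\begin{theorem}\label{thm:fields}
Let $X$ be a smooth Fano variety over $k$ with trivial Galois action on $\Pic X_{\bar k}$. Let $Y$ be a split flag variety with $\rho(Y)\geq\rho(X)$ and $\kappa=\dim X-\dim Y>0$. Let $\pi:Y\to X$ be a morphism with $\pi^*\omega_X^{-1}\cong\omega_Y^{-1}$. Then there is a constant $C$ such that
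$$
\lc(U(K),H)\geq\frac{|\Delta_K|^{\kappa/2}}{C^{[K:\QQ]}D(H)}\,c_H
$$
for every finite extension $K/k$, every height $H$ on $X_K$, and every open $U\subset X_K$ meeting $\pi(Y_K)$. Here $\Delta_K$ is the discriminant of $K$.
\end{theorem}

All the examples in \cite{BL17} satisfy these hypotheses after a finite extension, with $Y$ a projective space or $\PP^1\times\PP^1$. Any height $H$ on $X$ can be extended to a compatible system of heights $H_K$ on the varieties $X_K$, as we recall in \S\ref{s:prooffields}.

\begin{corollary}\label{cor:fields}
Assume the hypotheses of Theorem \ref{thm:fields}. Let $U\subset X$ be an open set meeting $\pi(Y)$, and let $A\geq0$.
\begin{enumerate}
\item For every height $H$ on $X$ we have $\lc(U(K),H_K)>(1+A)c_{H_K}$ whenever $|\Delta_K|^{1/[K:\QQ]}$ is large enough. In particular this holds for all but finitely many extensions $K/k$ of each degree.
\item The sections $s_j$ can be chosen so that, over every finite extension $K/k$,
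$$\lc(U(K),H^{\mathrm{st}})>(1+A)^{[K:\QQ]}|\Delta_K|^{\kappa/2}c_{H^{\mathrm{st}}}.$$
\end{enumerate}
\end{corollary}

Finally we fix both the height and the field. Let $3\leq d<n\leq2d-1$, and let $L\subset\PP^n$ be the $(n-d)$-plane on which the last $d$ coordinates vanish. It is saturated in any smooth hypersurface of degree $d$ containing it. Let $\mathcal F(T)$ be the set of forms of degree $d$ over $\fo_k$ which vanish on $L$, and whose coefficients have all conjugates of modulus at most $T$.

\begin{theorem}\label{thm:hyp}
Let $H$ be the height on $\PP^n$ attached to any adelic metric on $\OO(n+1-d)$, and let $\varepsilon>0$. For all but $o(\#\mathcal F(T))$ of the forms $F\in\mathcal F(T)$, the hypersurface $X_F=\{F=0\}$ is smooth and
$$
\lc(U,H)\geq T^{[k:\QQ]-\varepsilon}c_H(X_F)
$$
for every open $U\subset X_F$ which meets $L$.
\end{theorem}

One would most like to have $\lc(U,H)>c_H$ for every height, with $X$ and $k$ both fixed. We do not prove this. Proposition \ref{prop:equiv} identifies the obstacle: if $N(U,H,B)$ has the expected order, then an averaged form of this statement is equivalent to the averaged lower bound, with Peyre's constant, outside every thin set.

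Section \ref{s:proof} contains the proofs of Theorem \ref{thm:heights} and Corollary \ref{cor:dense}. Field extensions are treated in Section \ref{s:fields} and hypersurfaces in Section \ref{s:hyp}. Section \ref{s:ex} gives applications.

\section{Proof of the main results}\label{s:proof}

\subsection{Heights and Tamagawa measures}\label{s:measures}
We normalise $|\cdot|_v$ to be the module of Haar measure on $k_v$. The local measures give $\fo_v$ volume $1$. They are Lebesgue measure on $\RR$ and twice Lebesgue measure on $\mathbb C$. Put $r=\dim X$. The space $X(\Ad_k)=\prod_vX(k_v)$ is compact and metrisable.

Fix a height $H$. Its metric defines a measure $\tau_v$ on $X(k_v)$, given locally by $\|\eta^{-1}\|_v|\eta|_v$ for a non-vanishing $r$-form $\eta$. Proper closed subvarieties are $\tau_v$-null. The Tamagawa measure $\tau$ on $X(\Ad_k)$ is a normalised product of the $\tau_v$, and
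$$
c_H=\mu(X(\Ad_k)),\qquad\text{where }\mu=\alpha(X)\beta(X)\,\tau|_{\overline{X(k)}}.
$$
Here $\alpha(X)>0$ is determined by the Picard lattice, the effective cone and the canonical class, and $\beta(X)=\#H^1(k,\Pic X_{\bar k})$.

Call $f$ \emph{admissible} if $f=\prod_{v\in S}f_v$, where $S$ is finite and each $f_v:X(k_v)\to\RR_{>0}$ is continuous. Two adelic metrics agree at almost all places. Hence the heights on $X$ are exactly the functions $H/f$ with $f$ admissible, and
\begin{equation}\label{eq:linear}
c_{H/f}=\int f\dd\mu.
\end{equation}

\begin{lemma}\label{lem:thin}
Let $Z$ be thin of type I or II. There is $\theta<1$ such that, for infinitely many $v$, the set $Z$ lies in an open and closed subset $W_v\subset X(k_v)$ with $\tau_v(W_v)\leq\theta\tau_v(X(k_v))$. Consequently the closure in $X(\Ad_k)$ of any thin set is $\tau$-null.
\end{lemma}

\begin{proof}
For almost all $v$ the metric comes from a smooth projective model. Each residue disc then has measure $q_v^{-r}$, and there are $q_v^r+O(q_v^{r-1/2})$ discs. A set of type I meets $O(q_v^{r-1})$ of them. For a set of type II, \cite[Thm.~3.6.2]{Ser08} gives $\theta_0<1$ and a finite extension of $k$ such that the set meets at most $\theta_0q_v^r+O(q_v^{r-1/2})$ discs whenever $v$ splits completely in that extension. Let $W_v$ be the union of the discs meeting $Z$.

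Using $j$ such places gives $\tau(\overline Z)\leq\theta^j\tau(X(\Ad_k))$. Thus $\tau(\overline Z)=0$, and this passes to finite unions.
\end{proof}

For $s>1$ consider the measure
$$
\nu_s=\frac{(s-1)^\rho}{(\rho-1)!}\sum_{x\in\Omega}H(x)^{-s}\delta_x
$$
on $X(\Ad_k)$. For $Z\subset\Omega$ we have
$$
\sum_{x\in Z}H(x)^{-s}=s\int_0^\infty N(Z,H,B)\frac{\mathrm dB}{B^{s+1}},\qquad
\int_1^\infty(\log B)^{\rho-1}\frac{\mathrm dB}{B^s}=\frac{(\rho-1)!}{(s-1)^\rho}.
$$
It follows that
\begin{equation}\label{eq:abel1}
\liminf_{s\to1^+}\nu_s(Z)\geq\lc(Z,H).
\end{equation}
The same identities for $H/f$ show that
\begin{equation}\label{eq:abel2}
\lim_{s\to1^+}\int f^s\dd\nu_s=c_{H/f}\quad\text{if $H/f$ satisfies \eqref{eq:P}.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:heights}}
Any two heights have bounded ratio, so $\lc(Z,H)>0$ for every height $H$.

For (1), take a set $S$ of $j$ places as in Lemma \ref{lem:thin}. Let $f_v$ equal $1$ on $W_v$ and $(1-\theta)/2$ elsewhere, and put $f=\prod_{v\in S}f_v$. Since $f=1$ on $Z$, we have $\lc(\Omega,H/f)\geq\lc(Z,H)>0$. On the other hand,
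$$
c_{H/f}\leq\alpha(X)\beta(X)\tau(X(\Ad_k))\Big(\frac{1+\theta}2\Big)^j,
$$
which tends to $0$ as $j\to\infty$. This proves (1).

For (2), we may assume that some height satisfies \eqref{eq:P}. Changing the reference height only multiplies $\lambda$ by an admissible function, so we may take this height to be $H$. By \eqref{eq:abel2}, the total mass of $\nu_s$ is bounded as $s\to1^+$. Hence there is a sequence $s_j\to1^+$ along which $\nu_{s_j}$ converges weakly to a finite measure $\nu$. Put $\lambda=\nu-\mu$. The set $\overline Z$ is closed, so \eqref{eq:abel1} and Lemma \ref{lem:thin} give
\begin{equation}\label{eq:singular}
\nu(\overline Z)\geq\limsup_j\nu_{s_j}(\overline Z)\geq\lc(Z,H)>0=\mu(\overline Z).
\end{equation}
Thus $\lambda\neq0$. Suppose that $H/f$ satisfies \eqref{eq:P}. Since $f^{s_j}\to f$ uniformly, \eqref{eq:abel2} gives $\int f\dd\nu=c_{H/f}$. By \eqref{eq:linear}, this says that
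\begin{equation}\label{eq:hyperplane}
\int f\dd\lambda=0.
\end{equation}

The measure $\lambda$ is supported on $\overline{X(k)}$, so \eqref{eq:hyperplane} defines a closed set of heights. We claim that this set has empty interior. By the Stone--Weierstrass theorem, the admissible functions span a dense subspace of $C(X(\Ad_k))$. So there is an admissible $g$ with $\int g\dd\lambda\neq0$. Given an admissible $f$, write $f$ and $g$ as products over the same finite set $S$, and put
$$
f_t=\prod_{v\in S}\big((1-t)f_v+tg_v\big)\qquad(0\leq t\leq1).
$$
Then $\int f_t\dd\lambda$ is a polynomial in $t$ which is non-zero at $t=1$. It is therefore non-zero for all small $t>0$. This proves (2).

For (3), we may assume that $H=H_{Q_0}$ satisfies \eqref{eq:P} for some $Q_0$. Then $H_Q=H/f_Q$, where
$$
f_Q(x)=\Big(\frac{Q_0(x_w)}{Q(x_w)}\Big)^\gamma,\qquad\gamma=\frac{b\,[k_w:\RR]}{2a}>0.
$$
Let $\lambda_w$ be the push-forward of $\lambda$ to $X(k_w)$, and let $V$ be a proper closed subset of $X$ containing $Z$. The inverse image of $V(k_w)$ in $X(\Ad_k)$ is $\mu$-null and contains $\overline Z$. So $\lambda_w(V(k_w))>0$ by \eqref{eq:singular}.

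By \eqref{eq:hyperplane}, every $Q$ for which \eqref{eq:P} holds is a zero of
$$
\Phi(Q)=\int_{X(k_w)}(Q_0/Q)^\gamma\dd\lambda_w.
$$
The binomial series shows that $\Phi$ is real analytic on the convex cone of positive definite forms. For any quadratic or Hermitian form $R$ and small $t$, it gives
$$
\Phi(Q_0+tR)=\sum_{j\geq0}\binom{-\gamma}jt^j\int(R/Q_0)^j\dd\lambda_w.
$$
None of the binomial coefficients vanishes. If $\Phi$ were identically zero, then $\lambda_w$ would annihilate every power $(R/Q_0)^j$. By polarisation it would annihilate the algebra generated by the functions $R/Q_0$. This algebra contains $1$ and separates the points of $\PP^n(k_w)$, so it is dense in $C(X(k_w))$. This contradicts $\lambda_w\neq0$, and (3) follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Every non-empty open set $U$ meets a saturated subvariety $Y$. So Theorem \ref{thm:heights}(3) applies with $\Omega=U(k)$ and $Z=(U\cap Y)(k)$. As $k$ is countable, $X$ has only countably many open subsets. The union of the corresponding null sets of forms is null, which proves (1).

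For (2), we may suppose that \eqref{eq:P} holds for $H$ on some non-empty open set $U$. Choose a saturated $Y$ meeting $U$. Every open $U'\subset U\setminus Y$ then satisfies
\[
\limsup_{B\to\infty}\frac{N(U',H,B)}{B(\log B)^{\rho-1}}\leq c_H-\lc(U\cap Y,H)<c_H.\qedhere
\]
\end{proof}

\subsection{The remaining heights}
Define the averaged lower constant
$$
c^*(\Omega,H)=\liminf_{s\to1^+}\frac{(s-1)^\rho}{(\rho-1)!}\sum_{x\in\Omega}H(x)^{-s}.
$$
By \eqref{eq:abel1} it is at least $\lc(\Omega,H)$.

\begin{proposition}\label{prop:equiv}
Suppose that an open set $U$ meets a saturated subvariety $Y$, and that $N(U,H,B)=O(B(\log B)^{\rho-1})$. The following are equivalent.
\begin{enumerate}
\item $c^*(U,H)>c_H$ for every height $H$.
\item $c^*(X(k)\setminus Z,H)\geq c_H$ for every height $H$ and every thin set $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (2). Then
$$c^*(U,H)\geq c^*(U\setminus Y,H)+\lc(U\cap Y,H)>c_H.$$

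Now assume (1), fix $H$ and $Z$, and form $\nu_s$ with $\Omega=U(k)$. Choose $s_j\to1^+$ so that $\nu_{s_j}(\Omega\setminus Z)\to c^*(\Omega\setminus Z,H)$ and $\nu_{s_j}$ converges weakly to some $\nu$. By (1) and \eqref{eq:linear}, we have $\int f\dd\nu\geq\int f\dd\mu$ for all admissible $f$.

The indicator function of a Borel subset of $X(k_v)$ can be approximated in $L^1(\nu+\mu)$ by continuous functions $X(k_v)\to(0,1]$. Hence $\nu\geq\mu$ on every set defined by a product of Borel conditions at finitely many places. Finite disjoint unions of these sets form an algebra which generates the Borel sets, so $\nu\geq\mu$. The complement $W$ of $\overline Z$ is open, and so Lemma \ref{lem:thin} gives
\[
c^*(X(k)\setminus Z,H)\geq\liminf_j\nu_{s_j}(W)\geq\nu(W)\geq\mu(W)=c_H.\qedhere
\]
\end{proof}

\section{Extensions of the ground field}\label{s:fields}

The Tamagawa measure on a variety of dimension $r$ over $K$ carries the factor $|\Delta_K|^{-r/2}$. This is already visible in Schanuel's theorem \cite{Sch79}; see \cite{BDLPR} for a study of Peyre's constant under quadratic extensions. A large discriminant therefore favours subvarieties. To exploit this we need to control all the other factors, uniformly in $K$.

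\subsection{Uniform bounds for Tamagawa numbers}
Let $V$ be a smooth Fano variety of dimension $r$ over $k$, with trivial Galois action on $\Pic V_{\bar k}\cong\mathbb Z^\rho$. Sections $s_0,\dots,s_m$ generating $\omega_V^{-a}$ define the metric
$$
\|s(x)\|_w=\max_j|s_j(x)/s(x)^a|_w^{-1/a}
$$
at each place $w$ of each finite extension $K/k$. Let $R_K$ be the residue of $\zeta_K$ at $1$. Then
\begin{equation}\label{eq:tam}
\tau(V(\Ad_K))=|\Delta_K|^{-r/2}R_K^\rho E_K(V),
\end{equation}
where
$$
E_K(V)=\prod_{w\mid\infty}\tau_w(V(K_w))\prod_{w\nmid\infty}(1-q_w^{-1})^\rho\,\tau_w(V(K_w)).
$$

\begin{lemma}\label{lem:uniform}
There is a constant $C\geq1$, independent of $K$, with the following properties.
\begin{enumerate}
\item If the $s_j$ embed $V$, then $E_K(V)\leq C^{[K:\QQ]}$.
\item If $V(k)\neq\emptyset$, then $E_K(V)\geq C^{-[K:\QQ]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite set $S$ of places of $k$, containing those above $\infty$ and above a fixed prime $\ell$. We take $S$ so large that $V$ has a smooth projective model outside $S$, on which the $s_j$ generate the $a$th power of the anticanonical bundle.

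If $w$ does not lie above $S$, then $\tau_w(V(K_w))=q_w^{-r}\#V(\FF_w)$. As $V$ is Fano, we have $H^1(V_{\bar k},\QQ_\ell)=0$ and $H^2(V_{\bar k},\QQ_\ell(1))=\Pic V_{\bar k}\otimes\QQ_\ell$. Poincar\'e duality and the Weil conjectures give
$$
q_w^{-r}\#V(\FF_w)=1+\rho q_w^{-1}+O(q_w^{-3/2}),
$$
with an implied constant depending only on the Betti numbers. After enlarging $S$, independently of $K$, the factor of $E_K(V)$ at $w$ is therefore $\exp(O(q_w^{-3/2}))$. Since $\sum_wq_w^{-3/2}\leq[K:\QQ]\sum_pp^{-3/2}$, these places contribute $\exp(O([K:\QQ]))$.

Now let $v\in S$ and $w\mid v$, and put $n_w=[K_w:k_v]$. We have $\sum_{w\mid v}n_w=[K:k]$, and the convergence factors lie in $[2^{-\rho},1]$. So it suffices to bound $\tau_w(V(K_w))$ above by $C^{n_w}$ in case (1), and below by $C^{-n_w}$ in case (2). If $v$ is archimedean there are at most two possibilities for $K_w$, and the bounds are clear. Suppose then that $v$ is finite. Below, $c\geq1$ denotes a constant independent of $K$ and $w$.

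In case (1), work on the affine open set $V_i=\{s_i\neq0\}$, with coordinates $z_j=s_j/s_i$. For each set $J$ of $r$ indices different from $i$, put
$$
\eta_J=\bigwedge_{j\in J}\mathrm dz_j,\qquad g_J=s_i\eta_J^a\in\OO(V_i).
$$
The $\eta_J$ generate $\omega_V$ on $V_i$. Hence $\sum_Jh_Jg_J=1$ for some polynomials $h_J$ in the $z_j$ over $k$. On the set where $|z_j|_w\leq1$ for all $j$, we have $|h_J|_w\leq c^{n_w}$. Thus $V(K_w)$ is covered by the boundedly many sets
$$
M_{i,J}=\{x\in V_i(K_w):\max_j|z_j(x)|_w\leq1,\ |g_J(x)|_w\geq c^{-n_w}\}.
$$
On $M_{i,J}$ we have
$$\tau_w=|g_J|_w^{-1/a}|\eta_J|_w\leq c^{n_w/a}|\eta_J|_w.$$
The map $(z_j)_{j\in J}$ is \'etale where $g_J\neq0$, with geometric fibres of bounded size, and it sends $M_{i,J}$ into $\fo_w^r$. Hence $\int_{M_{i,J}}|\eta_J|_w=O(1)$, which gives the upper bound.

In case (2), take local coordinates $z_1,\dots,z_r$ centred at a rational point, and put $\eta=\mathrm dz_1\wedge\dots\wedge\mathrm dz_r$. By the inverse function theorem, $(z_1,\dots,z_r)$ has a local inverse given by power series over $k_v$. For some $t\in k_v^\times$ these series, and those for the functions $s_j\eta^a$, converge on the closed polydisc of radius $|t|_v$. For every $w\mid v$ they identify $(t\fo_w)^r$ with a subset of $V(K_w)$ on which $|s_j\eta^a|_w\leq c^{n_w}$ for all $j$. Therefore
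\[
\tau_w(V(K_w))\geq c^{-n_w/a}|t|_v^{rn_w}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:fields} and Corollary \ref{cor:fields}}\label{s:prooffields}
We use the following known result. On a flag variety over a number field, the rational points are dense in the adelic points, and \eqref{eq:P} holds for every height and every dense open subset. The asymptotic formula and equidistribution are in \cite{FMT89} and \cite[\S6.2]{Pey95}, and equidistribution implies that proper closed subsets are negligible.

Since $\pi^*\omega_X^{-1}$ is ample, $\pi$ is finite. Let $e$ bound the size of its geometric fibres. The function $H^{\mathrm{st}}\circ\pi$ is the height on $Y_K$ defined by the sections $\pi^*s_j$, and
$$
N(U(K),H^{\mathrm{st}},B)\geq e^{-1}N\big((\pi^{-1}U)(K),H^{\mathrm{st}}\circ\pi,B\big).
$$
If $\rho(Y)>\rho(X)$, then $\lc(U(K),H)=\infty$ for every $H$, and the theorem and corollary both hold. So assume that $\rho(Y)=\rho(X)=\rho$.

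For both $X$ and $Y$, the constant $\alpha$ is independent of $K$ and $\beta=1$. By \eqref{eq:tam},
\begin{equation}\label{eq:lower}
\lc(U(K),H^{\mathrm{st}})\geq e^{-1}\alpha(Y)|\Delta_K|^{-(\dim Y)/2}R_K^\rho E_K(Y).
\end{equation}
For $H=H^{\mathrm{st}}/f$ we have $\lc(U(K),H)\geq(\inf f)\,\lc(U(K),H^{\mathrm{st}})$, while
\begin{equation}\label{eq:upper}
c_H\leq(\sup f)\,\alpha(X)|\Delta_K|^{-(\dim X)/2}R_K^\rho E_K(X).
\end{equation}
The powers of $R_K$ in \eqref{eq:lower} and \eqref{eq:upper} agree. Theorem \ref{thm:fields} follows on applying Lemma \ref{lem:uniform}(1) to $X$ and Lemma \ref{lem:uniform}(2) to $Y$.

Next let $H=H^{\mathrm{st}}/\prod_{v\in S}f_v$ be a height over $k$. By Tietze's theorem, each $f_v$ extends from $X(k_v)$ to a positive continuous function on the Berkovich space of $X_{k_v}$, which is compact and Hausdorff. (For archimedean $v$ this space is $X(\mathbb C)$, taken modulo conjugation if $v$ is real.) Fix any such extensions. We define $H_K$ by multiplying the standard metric by $f_v^{[K_w:k_v]}$ at each $w$ above $v\in S$. Then $D(H_K)\leq D_0^{[K:\QQ]}$ for some $D_0$ independent of $K$, and so
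$$
\lc(U(K),H_K)\geq\Big(\frac{|\Delta_K|^{\kappa/(2[K:\QQ])}}{CD_0}\Big)^{[K:\QQ]}c_{H_K}.
$$
The left side is positive by \eqref{eq:lower}. This proves the first assertion of Corollary \ref{cor:fields}(1), and the second follows from Hermite's theorem.

For (2) we use the degeneration from \cite[\S2]{BL17}. Choose the embedding so that $s_0$ is non-zero and vanishes on $\pi(Y)$, and adjoin the section $ts_0$, where $t$ is a large integer. This changes neither the metrics at the finite places nor the metrics along $\pi(Y)$. In particular \eqref{eq:lower} is unaffected.

At an archimedean place $w$, the new density decreases to $0$ outside $\{s_0=0\}$ as $t\to\infty$. So $\tau_w(X(K_w))\to0$ by dominated convergence. Only finitely many pairs $(v,K_w)$ occur. Given $0<\delta<1$, one value of $t$ therefore multiplies each archimedean factor by at most $\delta^2$, for all $K$. There are at least $[K:\QQ]/2$ such factors, so $E_K(X)$ is multiplied by at most $\delta^{[K:\QQ]}$. We conclude from \eqref{eq:lower} and \eqref{eq:upper} by taking $\delta$ small. \qed

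\section{Hypersurfaces containing a linear space}\label{s:hyp}

We now prove Theorem \ref{thm:hyp}. The contribution of $L$ does not depend on $F$, so the task is to show that $c_H(X_F)$ is usually small. Bounds of this kind for diagonal cubic surfaces were obtained by Elsenhans and Jahnel \cite{EJ10}.

For smooth $X_F$, identify $\omega_{X_F}^{-1}$ with $\OO(n+1-d)$ by the Poincar\'e residue, and use the metric coming from $\max_i|x_i|_v$. Let $\sigma_v(F)$ be the resulting volume of $X_F(k_v)$. On the part of the chart $x_i=1$ where all coordinates have absolute value at most $1$, the measure is $|\mathrm dz_1\cdots\mathrm dz_n/\mathrm dF|_v$. Thus $\sigma_v$ is continuous on the set of smooth forms, and $\sigma_v(tF)=|t|_v^{-1}\sigma_v(F)$. If $v=\fp$ is finite, with norm $q$, then a residue disc $M\subset\fo_v^n$ contributes
$$
\lim_{j\to\infty}q^j\vol\{z\in M:F(z)\in\fp^j\}.
$$

\subsection{Mild singularities}
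Let $\mathbb A^N$ be the space of forms of degree $d$ vanishing on $L$. Let $\mathcal B\subset\mathbb A^N$ be the closed subscheme, over $\fo_k$, of forms $F$ such that $X_F$ has a singular point at which the Hessian matrix has rank at most $2$. It contains the zero form. By Euler's identity, the rank at a singular point may be computed in an affine chart.

\begin{lemma}\label{lem:codim}
Over $k$, a general form in $\mathbb A^N$ is smooth, and $\mathcal B$ has codimension at least $2$.
\end{lemma}

\begin{proof}
At a point outside $L$, our forms realise every $2$-jet, because $d\geq3$. A singularity there imposes $n+1$ conditions, and the rank condition imposes at least one more. The point moves in dimension $n$.

At a point of $L$, a singularity imposes $d$ conditions. The $d\times d$ block of the Hessian in the directions normal to $L$ is an arbitrary symmetric matrix, independent of these conditions. As $d\geq3$, the rank condition again imposes at least one more. The point moves in dimension $n-d\leq d-1$.

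In both cases the singular forms have codimension at least $1$, and those in $\mathcal B$ have codimension at least $2$.
\end{proof}

\begin{lemma}\label{lem:mild}
If $X_F$ is smooth, $\fp\nmid2$, and $F\bmod\fp$ is not in $\mathcal B$, then $\sigma_\fp(F)=O_{n,d}(1)$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformiser. Let $\mathcal G$ be the set of $G\in\fo_\fp[u_1,\dots,u_n]$ whose reduction has degree $2$, with quadratic part of rank at least $3$. Put
$$
m_j=\sup_{G\in\mathcal G}q^j\vol\{u\in\fo_\fp^n:G(u)\in\fp^j\}.
$$
The reduction of $G$ has at most $2q^{n-1}$ zeros, so $m_0=1$ and $m_1\leq2$.

Let $j\geq2$. By Hensel's lemma, the discs above smooth zeros contribute at most $2$ in total. There are at most $q^{n-3}$ singular zeros. If $u_0$ lifts one of them, then either $G(u_0)\notin\fp^2$ and the disc contributes nothing, or $G(u_0+\varpi u)=\varpi^2G'(u)$ with $G'\in\mathcal G$. Hence
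$$
m_j\leq2+q^{n-3}q^{2-n}m_{j-2}=2+m_{j-2}/q.
$$
Since $q\geq3$, induction gives $m_j\leq3$.

Now consider $F$. Its reduction has $O(q^{n-1})$ smooth points, each contributing $q^{1-n}$. By the rank hypothesis, the singular scheme has tangent spaces of dimension at most $n-3$. It has bounded degree, so it has $O(q^{n-3})$ points. The substitution above shows that each contributes at most $3q^{2-n}$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}}
The restriction of $H$ to $L\cong\PP^{n-d}$ is an anticanonical height. Hence $\lc(U,H)\geq c_L$, where $c_L>0$ is Peyre's constant for $L$, which is independent of $F$ and $U$.

The metric defining $H$ differs from the one used above at finitely many places, by factors bounded independently of $F$. As $\dim X_F\geq3$, the geometric Picard group is generated by $\OO(1)$. Therefore
\begin{equation}\label{eq:cF}
c_H(X_F)\ll\prod_{v\mid\infty}\sigma_v(F)\prod_\fp(1-q_\fp^{-1})\sigma_\fp(F).
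\end{equation}

Fix $\delta>0$. We apply Ekedahl's sieve \cite{Eke91}, in the form for number fields given in \cite[\S3]{BBL16}. For a closed subscheme of $\mathbb A^N$ of codimension at least $2$, it says that the integral points reducing into the subscheme modulo some prime of norm greater than $M$ have upper density tending to $0$ as $M\to\infty$. By Lemma \ref{lem:codim}, there is thus a finite set $S$, containing the places above $2$ and $\infty$, with the following property. Outside a set of upper density at most $\delta$, the form $F$ is smooth and $F\bmod\fp\notin\mathcal B$ for all $\fp\notin S$.

The pairs $(F/T,F)$, for $F\in\mathcal F(T)$, become equidistributed in the product of the archimedean unit box and $\prod_{\fp\in S}\fo_\fp^N$. The functions $\sigma_v$ are continuous outside closed null sets. After discarding a further set of upper density at most $\delta$, we therefore have
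$$
\prod_{v\in S}\sigma_v(F)=T^{-[k:\QQ]}\prod_{v\mid\infty}\sigma_v(F/T)\prod_{\fp\in S}\sigma_\fp(F)\ll_\delta T^{-[k:\QQ]}.
$$

If $\fp\notin S$ does not divide the discriminant of $F$, then Deligne's bound gives $(1-q_\fp^{-1})\sigma_\fp(F)=1+O(q_\fp^{-3/2})$. These primes contribute $O(1)$ to \eqref{eq:cF}. The discriminant has norm $T^{O(1)}$, so it has $O(\log T/\log\log T)$ prime factors. By Lemma \ref{lem:mild}, those outside $S$ contribute $O(T^{\varepsilon/2})$.

Thus $c_H(X_F)\ll_{\delta,\varepsilon}T^{-[k:\QQ]+\varepsilon/2}$, and for large $T$ this is at most $c_LT^{-[k:\QQ]+\varepsilon}$. The exceptional forms have upper density at most $2\delta$, and $\delta$ was arbitrary. \qed

\section{Complete intersections, Fano threefolds and a quadric bundle}\label{s:ex}

Suppose that $X$ has geometric Picard rank one, and that $X_{\bar k}$ has a covering family of rational curves of anticanonical degree $2$. Any non-empty open set $U$ meets one of these curves. Over a finite extension $k_0/k$, its normalisation gives a morphism $\PP^1\to X$ as in Theorem \ref{thm:fields}. So for every height and every $A$, the inequality \eqref{eq:BL} holds over all but finitely many extensions of $k_0$ of each degree. In particular, there is no pair $(U,H)$ for which \eqref{eq:P} holds over all finite extensions of $k$.

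\begin{example}[Complete intersections of index two]
Let $X\subset\PP^n$ be a smooth complete intersection of dimension at least $3$ whose degrees have sum $n-1$. The lines through a given point are cut out by $n-1$ equations in $\PP^{n-1}$. So $X$ is covered by lines, and the conclusion above applies. This includes all smooth cubic threefolds, although their rational lines are never Zariski dense \cite[\S3]{BL17}. By Theorem \ref{thm:hyp}, for $100\%$ of the cubic threefolds containing the line $L$, Peyre's formula fails for the usual height over $k$ itself, on every open set meeting $L$.
\end{example}

\begin{example}[Fano threefolds]
Let $X$ be a Fano threefold of geometric Picard rank one and index $1$ or $2$, whose Picard group has a very ample generator. It is covered by conics or lines respectively (see \cite[\S4]{BL17}), so the same conclusion holds. In index $2$ and degree $4$ or $5$, the rational lines are dense after a finite extension \cite[\S4]{BL17}. Over that extension, Corollary \ref{cor:dense} shows that almost no Euclidean height admits an open set on which \eqref{eq:P} holds.
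\end{example}

\begin{example}[A quadric bundle]
Let $X\subset\PP^3\times\PP^3$ be given over $\QQ$ by
$$
x_0y_0^2+x_1y_1^2+x_2y_2^2+x_3y_3^2=0.
$$
Here $\rho=2$. As observed in \cite[\S5]{BL17}, the fibres for which $x_0,x_1,-x_2,-x_3$ are non-zero squares are isomorphic to $\PP^1\times\PP^1$, are saturated, and have dense union. By adjunction, $\omega_X^{-1}$ restricts to their anticanonical bundle.

Over every number field, for almost every Euclidean height, Peyre's formula therefore fails on all non-empty open subsets. Moreover, fix any non-empty open set and any height over $\QQ$. Then the count exceeds Peyre's prediction by any prescribed factor over all but finitely many number fields of each degree.
\end{example}

\end{document}
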